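\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\yb}{{\bar y}}
\newcommand{\rmx}{\mathrm x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\KL}{KL}

\title[Loeper's maximum principle on spaces of measures]{Loeper's maximum principle on spaces of measures:\\ Equivalence with nonnegative cross-curvature}
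\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'eger, Todeschi and Vialard studied how nonnegative cross-curvature (NNCC) passes from a cost to its Wasserstein space, and showed by an example that Loeper's maximum principle need not do so. We prove that the Wasserstein space of a continuous cost can satisfy Loeper's principle only if the cost is NNCC. The converse holds for all powers of a complete separable metric, and for general costs under boundedness, properness and separation assumptions, none of which can be deleted. Under these assumptions NNCC also improves to its convex version, both on the base and on the Wasserstein space. For arbitrary lower semi-continuous costs, we show that the lifting of NNCC is equivalent to the Lebesgue measurability of $\boldsymbol\Delta^1_2$ sets, and is therefore independent of ZFC. Finally, we prove the conjecture that NNCC of the Hellinger--Kantorovich space forces NNCC of the underlying cone.
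\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The regularity of optimal transport maps is governed by the Ma--Trudinger--Wang (MTW) condition \cite{MTW,Loeper}, a sign condition on a fourth-order tensor evaluated on orthogonal pairs of vectors. Imposing the same sign on all pairs gives the nonnegative cross-curvature of Kim and McCann \cite{KM10,KM12}. L\'eger, Todeschi and Vialard \cite{LTV} found a formulation of the latter that uses no derivatives, and applied it to spaces of probability measures. The aim of this paper is to show that on such spaces the gap between the two conditions closes.

\subsection{Three synthetic conditions}

Let $X,Y$ be sets and $c\colon X\times Y\to\R\cup\{+\infty\}$. Given a base point $\yb\in Y$, we write
\[
X_\yb=\{x\in X: c(x,\yb)<+\infty\},\qquad f_x=c(x,\yb)-c(x,\cdot)\colon Y\to[-\infty,+\infty)\quad(x\in X_\yb).
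\]
A triple $(x_0,x_1,\yb)$ is \emph{admissible} if $x_0,x_1\in X_\yb$. We use the rule $0\cdot(\pm\infty)=0$.

\begin{definition}[\cite{LTV}]
The cost space $(X\times Y,c)$ satisfies one of the following conditions if, for every admissible triple, there is a path $\rmx\colon[0,1]\to X_\yb$ from $x_0$ to $x_1$ with the corresponding property.
\begin{itemize}
\item NNCC: $f_{\rmx(t)}\le(1-t)f_{x_0}+tf_{x_1}$ for all $t$. Such a path is a \emph{variational c-segment}.
\item (NNCC-conv): $t\mapsto f_{\rmx(t)}(y)$ is convex for every $y\in Y$.
\item (LMP), for a topological space $X$: $\rmx$ is continuous and $f_{\rmx(t)}\le\max\{f_{x_0},f_{x_1}\}$ for all $t$.
\end{itemize}
\end{definition}

For smooth costs under the usual twist and convexity assumptions, the first two conditions express nonnegative cross-curvature \cite{KM12,LTV}. The third is Loeper's maximum principle, which expresses the MTW condition \cite{Loeper}.

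\subsection{Lifting to probability measures}

Let $X,Y$ be Polish spaces and let $c$ be lower semi-continuous and bounded from below. The \emph{Wasserstein space} is $(\Pc(X)\times\Pc(Y),\Tc_c)$, with the narrow topology, where $\Tc_c(\mu,\nu)$ is the minimum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. The main theorem of \cite{LTV} (Theorem 1.5; we follow the arXiv numbering) states that if
\begin{equation}\tag{B}\label{B}
\sup_{x\in X}\inf_{y\in Y}c(x,y)<+\infty,
\end{equation}
then the Wasserstein space is NNCC if and only if the base is.

Less is known about the other two conditions. Condition (NNCC-conv) lifts if it is assumed on the base, the cost is continuous, and the segments are continuous on $(0,1)$ with limits at the endpoints \cite[Theorem 3.11]{LTV}. For twisted $C^1$ costs on compact Euclidean domains, each of (NNCC-conv) and (LMP) descends from the Wasserstein space to the base \cite[Proposition 3.20]{LTV}. The cost $-\log|x-y|$ is given in \cite[Example 3.21]{LTV} as an instance where (LMP) does not lift. These results leave open which Wasserstein spaces satisfy (LMP), and whether NNCC implies (NNCC-conv).

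\subsection{Statement of the results}

Continuity of a cost always refers to the order topology of $(-\infty,+\infty]$. We consider a properness and a separation assumption:
\begin{gather}
\{x\in X:c(x,y)\le a\}\text{ is compact for all $y\in Y$ and $a\in\R$;}\tag{P}\label{P}\\
\text{if $c(x,\cdot)=c(x',\cdot)+a$ for some $a\in\R$, then $x=x'$.}\tag{S}\label{S}
\end{gather}
For a continuous real-valued cost with $X$ compact, \eqref{B} and \eqref{P} are automatic. Assumption \eqref{S} is a weak form of the twist condition.

\begin{theorem}\label{thm:main}
Let $X,Y$ be Polish spaces and let $c\colon X\times Y\to\R\cup\{+\infty\}$ be continuous and bounded from below, satisfying \eqref{B}, \eqref{P} and \eqref{S}. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $(X\times Y,c)$ is NNCC.
\item $(X\times Y,c)$ satisfies {\rm(NNCC-conv)}.
\item $(\Pc(X)\times\Pc(Y),\Tc_c)$ is NNCC.
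\item $(\Pc(X)\times\Pc(Y),\Tc_c)$ satisfies {\rm(NNCC-conv)}.
\item $(\Pc(X)\times\Pc(Y),\Tc_c)$ satisfies {\rm(LMP)}.
\end{enumerate}
The equivalence of {\rm(i)--(iv)} does not need \eqref{S}. The implication {\rm(v)}$\Rightarrow${\rm(i)} needs none of \eqref{B}, \eqref{P}, \eqref{S}.
\end{theorem}

The equivalence of (i) and (iii) is that of \cite{LTV}. What is new is that (i) yields (ii), (iv) and (v), and that (v) yields (i). In particular, (LMP) fails on the Wasserstein space of \emph{every} continuous cost bounded from below that is not NNCC. This is a synthetic counterpart of the obstruction to the MTW condition on products found by Kim and McCann \cite{KM12}. It also parallels Sturm's observation that a $2$-Wasserstein space has an Alexandrov lower curvature bound only when its base is nonnegatively curved \cite{Sturm}.

In Section~\ref{sec:sharp} we show that Theorem~\ref{thm:main} becomes false if any one of \eqref{B}, \eqref{P}, \eqref{S} is deleted, or if continuity is weakened to lower semi-continuity. For powers of a distance, however, completeness can replace compactness.

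\begin{theorem}\label{thm:metric}
Let $(X,d)$ be a complete separable metric space, $0<p<\infty$ and $c=d^p$. Then {\rm(i)}, {\rm(iii)} and {\rm(v)} are equivalent. The same holds with $\Pc(X)$ replaced by the space $\Pc_p(X)$ of measures with finite $p$-th moment, endowed with the topology of $W_p$.
\end{theorem}

For instance, $W_p^p$ over $\R^n$ satisfies Loeper's principle exactly when $p\le1$ or $p=2$ (Corollary~\ref{cor:Wp}).

We then determine the status of the implication (i)$\Rightarrow$(iii) for lower semi-continuous costs. Recall that a subset of a Polish space is $\boldsymbol\Delta^1_2$ if both it and its complement are projections of coanalytic sets.

\begin{theorem}\label{thm:lsc}
Consider Polish spaces $X,Y$ and lower semi-continuous costs that are bounded from below and satisfy \eqref{B}.
\begin{enumerate}[\rm(a)]
\item If $Y$ is $\sigma$-compact, or if $c(x,\cdot)$ is continuous for every $x$, then {\rm(i)} implies {\rm(iii)}.
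\item The implication {\rm(i)}$\Rightarrow${\rm(iii)} holds for all such cost spaces if and only if every $\boldsymbol\Delta^1_2$ subset of $[0,1]$ is Lebesgue measurable.
\end{enumerate}
\end{theorem}

The measurability statement in (b) fails in G\"odel's constructible universe, and follows from Martin's axiom together with the negation of the continuum hypothesis \cite{Jech,MS}. Hence, if ZFC is consistent, \cite[Theorem 1.5]{LTV} in its stated generality can be neither proved nor refuted in ZFC. The step concerned is the selection result \cite[Lemma 3.3]{LTV}. The compact sets obtained there from Egorov's theorem do not control the cost at arbitrary test points. Part (a) shows that continuous costs, and all costs on Euclidean spaces or manifolds, are unaffected. A similar independence phenomenon for equilibrium selections in games is due to Levy; see the account in \cite[Section 7.2]{CD}.

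Finally, in Section~\ref{sec:HK} we prove that NNCC descends from the Hellinger--Kantorovich space to the cone, over any complete separable metric space. This was conjectured in \cite[Remark 4.23]{LTV} for manifolds of diameter less than $\pi/2$.

\subsection{Perspectives}

When closed balls are compact, the cost $d^p$ falls under Theorem~\ref{thm:main} and all five conditions agree. We do not know whether (ii) and (iv) can be added to Theorem~\ref{thm:metric} in general. The only compactness used for (ii) is that of Theorem~\ref{thm:conv} below, and Example~\ref{ex:disc} shows that for general costs it cannot be omitted.

\section{Convex and continuous variational c-segments}

\subsection{Intermediate points}

For an admissible triple $\omega=(x_0,x_1,\yb)$ and $t\in[0,1]$, set
\[
S_t(\omega)=\{x\in X_\yb:f_x\le(1-t)f_{x_0}+tf_{x_1}\},\qquad
K(\omega)=\{x\in X_\yb:f_x\le\max\{f_{x_0},f_{x_1}\}\}.
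\]
Thus $S_t(\omega)\subset K(\omega)$, and NNCC means that every $S_t(\omega)$ is nonempty. A point $x\in X_\yb$ lies in $S_t(\omega)$ if and only if
\begin{equation}\label{eq:add}
c(x,\yb)+(1-t)c(x_0,y)+tc(x_1,y)\le c(x,y)+(1-t)c(x_0,\yb)+tc(x_1,\yb)\qquad\text{for all }y\in Y.
\end{equation}
We use the same notation on the Wasserstein space.

\begin{definition}
A \emph{relaxed c-segment} for $\omega$ is a continuous curve $\gamma\colon[0,1]\to X$ such that $\gamma(t)\in S_t(\omega)$ for every $t\in[0,1]$. It need not start at $x_0$ or end at $x_1$.
\end{definition}

\subsection{NNCC implies (NNCC-conv) under compactness}

The following result requires no topology on $X$ or $Y$.

\begin{theorem}\label{thm:conv}
Let $(X\times Y,c)$ be an NNCC space. Suppose that, for each admissible $\omega$, the set $\Fc=\{f_x:x\in K(\omega)\}$ is compact in $[-\infty,+\infty)^Y$ for pointwise convergence. Then {\rm(NNCC-conv)} holds.
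\end{theorem}

Repeated bisection only gives the chord inequality on dyadic intervals. To obtain it at all nodes of a grid simultaneously, we use a fixed point argument. Inequalities in $\R^m$ are understood coordinatewise.

\begin{lemma}\label{lem:brouwer}
Let $F\subset\R^m$ be compact. Suppose that for all $u,v\in F$ and $t\in[0,1]$ there is $w\in F$ with $w\le(1-t)u+tv$. Then for all $N\ge2$ and $u_0,u_N\in F$ there are $u_1,\dots,u_{N-1}\in F$ such that
\[
u_k\le\tfrac12(u_{k-1}+u_{k+1})\qquad(0<k<N).
\]
\end{lemma}

\begin{proof}
Let $C$ be the convex hull of $F$, which is compact. By induction on the length of a convex combination, every $v\in C$ satisfies $w\le v$ for some $w\in F$. For $\lambda>0$ and $u\in C$, let $r_\lambda(u)$ be the minimizer over $v\in C$ of
\[
\Phi(u,v)=\sum_{j=1}^m e^{\lambda(v^j-u^j)}.
\]
It is unique by strict convexity, so $r_\lambda$ is continuous. Since $\Phi$ is strictly increasing in each $v^j$, we have $r_\lambda(u)\in F$. Moreover $\Phi(u,r_\lambda(u))\le\Phi(u,u)=m$, so
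\[
r_\lambda(u)^j\le u^j+\lambda^{-1}\log m\qquad(1\le j\le m).
\]
By Brouwer's theorem, the map $(u_k)_{0<k<N}\mapsto\big(r_\lambda(\frac12(u_{k-1}+u_{k+1}))\big)_{0<k<N}$ has a fixed point in $C^{N-1}$. It lies in $F^{N-1}$ and satisfies the required inequalities up to $\lambda^{-1}\log m$. Let $\lambda\to\infty$ and use the compactness of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By NNCC, every convex combination of two elements of $\Fc$ lies above an element of $\Fc$. Fix a nonempty finite set $E\subset Y$ and $N\ge2$. The function $u\mapsto\max\{u,-N\}$ is continuous, convex and nondecreasing. Hence Lemma~\ref{lem:brouwer} applies to the image of $\Fc$ in $\R^E$ under $g\mapsto\max\{g,-N\}|_E$. It gives $g_0=f_{x_0},g_1,\dots,g_N=f_{x_1}$ in $\Fc$ such that $k\mapsto\max\{g_k(y),-N\}$ is a convex sequence for each $y\in E$.

Put $G^{E,N}_t=g_{\lfloor Nt\rfloor}$ for $t\in[0,1]$. By Tychonoff's theorem, a subnet of $(G^{E,N})$ converges to some $G\in\Fc^{[0,1]}$ as $E$ and $N$ increase. Clearly $G_0=f_{x_0}$ and $G_1=f_{x_1}$. Let $0\le a<t<b\le1$ and $y\in Y$. If $y\in E$ and $N$ is large, then
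\[
G^{E,N}_t(y)\le(1-\theta_N)\max\{G^{E,N}_a(y),-N\}+\theta_N\max\{G^{E,N}_b(y),-N\},\qquad
\theta_N=\frac{\lfloor Nt\rfloor-\lfloor Na\rfloor}{\lfloor Nb\rfloor-\lfloor Na\rfloor}.
\]
Since $\theta_N\to(t-a)/(b-a)\in(0,1)$, the function $t\mapsto G_t(y)$ is convex. It remains to choose $\rmx(t)\in K(\omega)$ with $f_{\rmx(t)}=G_t$, taking $\rmx(0)=x_0$ and $\rmx(1)=x_1$.
\end{proof}

\begin{corollary}\label{cor:proper}
Let $X,Y$ be Polish and let $c$ be continuous and bounded from below, satisfying \eqref{B} and \eqref{P}. Then each $K(\omega)$ is compact, and NNCC implies {\rm(NNCC-conv)}. If NNCC and \eqref{S} both hold, every admissible triple has a relaxed c-segment.
\end{corollary}

\begin{proof}
For $x\in K(\omega)$ and $y\in Y$ we have $c(x,\yb)\le c(x,y)+\max_ic(x_i,\yb)-\inf c$. By \eqref{B} and \eqref{P}, the set $K(\omega)$ lies in a compact sublevel set of $c(\cdot,\yb)$. On that set $x\mapsto f_x$ is continuous. Therefore $K(\omega)$ and $\Fc$ are compact, and Theorem~\ref{thm:conv} applies.

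Under \eqref{S}, the map $x\mapsto f_x$ is injective, hence a homeomorphism from $K(\omega)$ onto $\Fc$. A convex function $[0,1]\to[-\infty,+\infty)$ is either finite or equal to $-\infty$ on $(0,1)$. In both cases it is continuous on $(0,1)$, and its limits at $0$ and $1$ exist and do not exceed its values there. So the restriction to $(0,1)$ of the path given by (NNCC-conv) extends to a continuous curve $[0,1]\to K(\omega)$, and this curve is a relaxed c-segment.
\end{proof}

\subsection{Complete metric spaces}

In the metric case we adapt the classical construction of projections by uniform convexity. For $p=2$, a sharper form of \eqref{eq:uc} below is \cite[Lemma 2.27]{LTV}.

\begin{proposition}\label{prop:complete}
Let $(X,d)$ be a complete metric space and $p>0$, and suppose that $(X\times X,d^p)$ is NNCC. Fix $\omega=(x_0,x_1,\yb)$ and let $h=d^p(\cdot,\yb)$. Then $h$ attains its minimum on each $S_t(\omega)$, and $\omega$ has a relaxed c-segment.
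\end{proposition}

\begin{proof}
Let $a,b\in X$ and $x\in S_\theta(a,b,\yb)$. Taking $y=x$ in \eqref{eq:add} gives
\begin{equation}\label{eq:h}
h(x)+(1-\theta)d^p(a,x)+\theta d^p(b,x)\le(1-\theta)h(a)+\theta h(b).
\end{equation}
One of $d(a,x)$ and $d(b,x)$ is at least $d(a,b)/2$. Hence
\begin{equation}\label{eq:uc}
h(x)\le\tfrac12\big(h(a)+h(b)\big)-2^{-p-1}d^p(a,b)\qquad\text{for }x\in S_{1/2}(a,b,\yb).
\end{equation}
If $a\in S_s(\omega)$ and $b\in S_t(\omega)$, then $\emptyset\ne S_\theta(a,b,\yb)\subset S_{(1-\theta)s+\theta t}(\omega)$. It follows that the nonnegative finite function $\phi(t)=\inf_{S_t(\omega)}h$ is convex, and that
\begin{equation}\label{eq:cauchy}
2^{-p-1}d^p(a,b)\le\tfrac12\big(h(a)+h(b)\big)-\phi\big(\tfrac{s+t}2\big).
\end{equation}
With $s=t$, this shows that minimizing sequences for $h$ in the closed set $S_t(\omega)$ are Cauchy. Let $\rmx(t)$ be the resulting minimizer.

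The bounded convex function $\phi$ is uniformly continuous on $(0,1)$. By \eqref{eq:cauchy} with $a=\rmx(s)$ and $b=\rmx(t)$, so is $\rmx$. Thus $\rmx|_{(0,1)}$ extends to a continuous curve $\gamma$ on $[0,1]$. Passing to the limit in \eqref{eq:add} gives $\gamma(0)\in S_0(\omega)$ and $\gamma(1)\in S_1(\omega)$.
\end{proof}

\section{The three conditions on the Wasserstein space}

In this section $X,Y$ are Polish and $c$ is lower semi-continuous and bounded from below. We denote by $\Gamma$ the Borel set of admissible triples.

We use the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Kechris}: the projection of a Borel relation between Polish spaces is universally measurable, and the relation has a universally measurable selection on it. Given a probability measure, the selection agrees almost everywhere with a Borel map.

\subsection{From the base to the Wasserstein space}\label{sec:lift}

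Let $(\mu_0,\mu_1,\nu)$ be admissible for $\Tc_c$. Gluing two optimal plans gives a random triple $(\xi_0,\xi_1,\eta)\in\Gamma$ such that $(\xi_i,\eta)$ is an optimal coupling of $(\mu_i,\nu)$ for $i=0,1$. We call it an \emph{optimal random triple}. The next lemma is the argument of \cite[Proposition 3.6 and Remark 3.9]{LTV}, which we include for completeness.

\begin{lemma}\label{lem:lift}
Assume \eqref{B}. Let $(\xi_0,\xi_1,\eta)$ be an optimal random triple and $t\in[0,1]$. Let $\xi$ be a random element with law $\mu$ such that $\xi\in S_t(\xi_0,\xi_1,\eta)$ almost surely. Then $(\xi,\eta)$ is an optimal coupling with finite cost, and $\mu\in S_t(\mu_0,\mu_1,\nu)$.
\end{lemma}

\begin{proof}
We may assume $c\ge0$. By \eqref{eq:add},
\[
c(\xi,\eta)\le\inf_yc(\xi,y)+(1-t)c(\xi_0,\eta)+tc(\xi_1,\eta),
\]
so $\E c(\xi,\eta)<+\infty$ by \eqref{B}. Given $\sigma\in\Pc(Y)$, the gluing lemma provides, on an extended probability space, an element $\zeta$ with law $\sigma$ such that $\E c(\xi,\zeta)=\Tc_c(\mu,\sigma)$. Put $y=\zeta$ in \eqref{eq:add} and take expectations:
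\[
\E c(\xi,\eta)+(1-t)\Tc_c(\mu_0,\sigma)+t\Tc_c(\mu_1,\sigma)\le\Tc_c(\mu,\sigma)+(1-t)\Tc_c(\mu_0,\nu)+t\Tc_c(\mu_1,\nu).
\]
The choice $\sigma=\nu$ gives $\E c(\xi,\eta)=\Tc_c(\mu,\nu)$. The display is then \eqref{eq:add} for $\Tc_c$.
\end{proof}

\begin{proposition}\label{prop:liftconv}
Let $c$ be continuous and satisfy \eqref{B} and \eqref{P}. If the base satisfies {\rm(NNCC-conv)}, so does the Wasserstein space.
\end{proposition}

\begin{proof}
Let $Q=\mathbb Q\cap[0,1]$. Consider the pairs $(\omega,(z_q))\in\Gamma\times X^Q$ such that $z_0=x_0$, $z_1=x_1$, every $z_q$ lies in $X_\yb$, and $q\mapsto f_{z_q}(y)$ is convex on $Q$ for all $y$. Among pairs with all $z_q\in X_\yb$, convexity is a closed condition, being a family of inequalities of the form \eqref{eq:add} with continuous sides. So these pairs form a Borel relation, which projects onto $\Gamma$. Applying a selection to an optimal random triple gives random elements $(\xi_q)_{q\in Q}$ of the compact set $K(\xi_0,\xi_1,\eta)$.

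For irrational $t\in(0,1)$, fix $q_n\to t$ in $Q$, and let $\xi_t$ be a measurably selected cluster point of $(\xi_{q_n})$. This is possible because being a cluster point is a Borel relation. For each $y$, the convex function $q\mapsto f_{\xi_q}(y)$ extends to a convex function on $[0,1]$ that is continuous on $(0,1)$. The value of this extension at $t$ is $f_{\xi_t}(y)$. Consequently, for all $0\le a<t<b\le1$,
\[
\xi_t\in S_{(t-a)/(b-a)}(\xi_a,\xi_b,\eta)\quad\text{almost surely.}
\]
Let $\mu(t)$ be the law of $\xi_t$. Lemma~\ref{lem:lift} with $(a,b)=(0,1)$ shows that each $(\xi_t,\eta)$ is optimal with finite cost. The lemma therefore applies to all $a<t<b$, and gives $\mu(t)\in S_{(t-a)/(b-a)}(\mu(a),\mu(b),\nu)$. This is the required convexity.
\end{proof}

A relaxed c-segment may miss its endpoints. On the Wasserstein space the gaps can be filled by mixtures.

\begin{proposition}\label{prop:liftLMP}
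Let $c$ be continuous and satisfy \eqref{B}. If every admissible triple of the base has a relaxed c-segment, then the Wasserstein space is NNCC and satisfies {\rm(LMP)}.
\end{proposition}

\begin{proof}
Consider pairs $(\omega,\gamma)\in\Gamma\times C([0,1],X)$. The condition $\gamma([0,1])\subset X_\yb$ is open. The inequalities \eqref{eq:add} for $x=\gamma(t)$, $t\in[0,1]$, form a closed condition. Hence we can select a random relaxed c-segment $\gamma$ for an optimal random triple $(\xi_0,\xi_1,\eta)$. The law $\tilde\mu(t)$ of $\gamma(t)$ is narrowly continuous in $t$, and it lies in $S_t(\mu_0,\mu_1,\nu)$ by Lemma~\ref{lem:lift}. This proves NNCC.

For $i=0,1$, both $\xi_i$ and $\gamma(i)$ lie in $S_i(\xi_0,\xi_1,\eta)$. Choose between them with an independent coin. Lemma~\ref{lem:lift} then gives
\[
(1-\tau)\mu_i+\tau\tilde\mu(i)\in S_i(\mu_0,\mu_1,\nu)\qquad(0\le\tau\le1).
\]
Concatenate the linear path from $\mu_0$ to $\tilde\mu(0)$, the path $\tilde\mu$, and the linear path from $\tilde\mu(1)$ to $\mu_1$. The result is a continuous path in $K(\mu_0,\mu_1,\nu)$.
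\end{proof}

\subsection{Loeper's principle forces NNCC of the base}

\begin{theorem}\label{thm:rigid}
Suppose that $c(\cdot,y)$ is continuous for every $y$. If the Wasserstein space satisfies {\rm(LMP)}, then the base is NNCC. It suffices that {\rm(LMP)} hold for triples of Dirac masses and for test measures with at most three atoms.
\end{theorem}

Fix an admissible triple $\omega=(x_0,x_1,\yb)$ and abbreviate $f_i=f_{x_i}$. The set $X_\yb$ is open, and $x\mapsto f_x(y)$ is continuous on it. For $\mu$ with $\Tc_c(\mu,\delta_\yb)<+\infty$, put
\[
f_\mu(\sigma)=\Tc_c(\mu,\delta_\yb)-\Tc_c(\mu,\sigma),\qquad A(\mu)=\supp\mu\cap X_\yb.
\]
The set $A(\mu)$ has full $\mu$-measure, and $f_{\delta_{x_i}}(\sigma)=\int f_i\,d\sigma$. The key point is that, against measures, a bound by the maximum forces a bound by one fixed convex combination.

\begin{lemma}\label{lem:support}
In the following, the hypotheses are only required for $\sigma$ with at most three atoms.
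\begin{enumerate}[\rm(a)]
\item If $f_\mu(\sigma)\le(1-t)\int f_0\,d\sigma+t\int f_1\,d\sigma$, then $A(\mu)\subset S_t(\omega)$.
\item If $f_\mu(\sigma)\le\max\{\int f_0\,d\sigma,\int f_1\,d\sigma\}$, then $J(\mu)=\{t\in[0,1]:A(\mu)\subset S_t(\omega)\}$ is a nonempty interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'\in A(\mu)$ and $y,y'\in Y$, with $f_x(y)$ and $f_{x'}(y')$ finite, and let $0<\alpha<1$. Take real numbers $a<f_x(y)$ and $a'<f_{x'}(y')$. Choose open neighborhoods $V,V'\subset X_\yb$ of $x,x'$ such that $f_z(y)>a$ for $z\in V$ and $f_z(y')>a'$ for $z\in V'$. Let $\mu_V,\mu_{V'}$ be the normalized restrictions of $\mu$, and let $\eps=\min\{\mu(V),\mu(V')\}>0$. Then $\eps\alpha\mu_V+\eps(1-\alpha)\mu_{V'}\le\mu$.

Send $\eps\alpha\mu_V$ to $y$, send $\eps(1-\alpha)\mu_{V'}$ to $y'$, and send the rest of $\mu$ to $\yb$. This plan shows that
\[
f_\mu(\sigma)\ge\eps\big(\alpha a+(1-\alpha)a'\big)\qquad\text{for }\sigma=(1-\eps)\delta_\yb+\eps\alpha\delta_y+\eps(1-\alpha)\delta_{y'}.
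\]
On the other hand $\int f_i\,d\sigma=\eps\big(\alpha f_i(y)+(1-\alpha)f_i(y')\big)$, since $f_i(\yb)=0$. Divide the hypothesis by $\eps$, and let $a\uparrow f_x(y)$ and $a'\uparrow f_{x'}(y')$. In case (a), the choice $(x',y')=(x,y)$ gives the conclusion. In case (b) we obtain
\begin{equation}\label{eq:two}
\min_{i=0,1}\big(\alpha u_i+(1-\alpha)v_i\big)\le0,\qquad\text{where }u_i=f_x(y)-f_i(y),\quad v_i=f_{x'}(y')-f_i(y').
\end{equation}
Here $u_i,v_i\in(-\infty,+\infty]$.

The set $J(\mu)$ is the intersection of the sets $I(x,y)=\{t\in[0,1]:(1-t)u_0+tu_1\le0\}$, over all $x\in A(\mu)$ and $y\in Y$ with $f_x(y)$ finite. By \eqref{eq:two} with $(x',y')=(x,y)$, we have $\min\{u_0,u_1\}\le0$. So each $I(x,y)$ is a closed interval containing $0$ or $1$, and it suffices to show that any two of these intervals meet.

Suppose that $I(x,y)$ and $I(x',y')$ are disjoint. Up to exchanging them, we have $u_0\le0<u_1$ and $v_1\le0<v_0$, and disjointness gives $|u_0||v_1|<u_1v_0$. We can therefore choose $\alpha\in(0,1)$ with
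\[
\frac{|v_1|}{u_1}<\frac{\alpha}{1-\alpha}<\frac{v_0}{|u_0|},
\]
with the natural meaning when a term is zero or infinite. Then $\alpha u_i+(1-\alpha)v_i>0$ for both $i$, which contradicts \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\mu(s)$ be the path given by (LMP) for $(\delta_{x_0},\delta_{x_1},\delta_\yb)$. By Lemma~\ref{lem:support}, each $J_s=J(\mu(s))$ is a nonempty interval. Also $0\in J_0$ and $1\in J_1$.

We claim that $s\mapsto J_s$ has closed graph. Let $s_n\to s$ and $t_n\to t$ with $t_n\in J_{s_n}$, and let $x\in A(\mu(s))$. By narrow convergence, $x$ is a limit of points $z_n\in\supp\mu(s_n)$. These eventually lie in the open set $X_\yb$. Hence, for every $y$,
\[
f_x(y)=\lim_nf_{z_n}(y)\le\limsup_n\big((1-t_n)f_0(y)+t_nf_1(y)\big)\le(1-t)f_0(y)+tf_1(y).
\]
Thus $t\in J_s$, which proves the claim.

Now fix $t\in(0,1)$. The sets $\{s:J_s\cap[0,t]\ne\emptyset\}$ and $\{s:J_s\cap[t,1]\ne\emptyset\}$ are closed and nonempty, and they cover $[0,1]$. So they have a common point $s$. Since $J_s$ is an interval, it contains $t$. Therefore $S_t(\omega)\supset A(\mu(s))\ne\emptyset$.
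\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:proper} gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:liftconv} gives (ii)$\Rightarrow$(iv). The implication (iv)$\Rightarrow$(iii) is immediate, and Lemma~\ref{lem:support}(a) gives (iii)$\Rightarrow$(i). None of these steps uses \eqref{S}. Corollary~\ref{cor:proper} and Proposition~\ref{prop:liftLMP} give (i)$\Rightarrow$(v), and Theorem~\ref{thm:rigid} gives (v)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Assumption \eqref{B} holds since $c$ vanishes on the diagonal. By Propositions~\ref{prop:complete} and~\ref{prop:liftLMP}, (i) implies (iii) and (v). If $\mu_0,\mu_1,\nu\in\Pc_p(X)$, then $d^p(\gamma(t),\eta)\le\max_id^p(\xi_i,\eta)$ by \eqref{eq:h}. So $\tilde\mu$ stays in $\Pc_p(X)$ and is $W_p$-continuous, by dominated convergence. The two linear paths are $W_p$-continuous as well.

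The converse implications follow from Lemma~\ref{lem:support}(a) and Theorem~\ref{thm:rigid}. These use only finitely supported test measures and narrow continuity, so they also apply to $\Pc_p(X)$.
\end{proof}

\subsection{The assumptions cannot be removed}\label{sec:sharp}

In each example, all assumptions of Theorem~\ref{thm:main} hold except those mentioned.

\begin{example}[Without \eqref{B}, NNCC does not lift]
On $\R\times\R$ let $c(x,y)=(x-y)^2+V(x)$, where $V\ge0$ is continuous, with $V(2n)=0$ and $V(2n+1)=2^n$ for $n\ge1$. Straight lines show that (NNCC-conv) holds. Let $\mu_0=\nu=\sum_{n\ge1}2^{-n}\delta_{2n}$, and let $\mu_1$ be the translate of $\nu$ by $2$.

Suppose that $\mu\in S_{1/2}(\mu_0,\mu_1,\nu)$. Then $\int V\,d\mu<+\infty$, and the same inequality holds for $W_2^2$ because the terms in $V$ cancel. Testing it with the translates of $\nu$ shows that the mean of $\mu$ exceeds that of $\nu$ by $1$. Testing it with $\sigma=\mu$ gives
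\[
W_2^2(\mu,\nu)\le2-\tfrac12W_2^2(\mu_0,\mu)-\tfrac12W_2^2(\mu_1,\mu)\le1.
\]
Hence $\mu$ is the translate of $\nu$ by $1$. But then $\int V\,d\mu=+\infty$, a contradiction.
\end{example}

\begin{example}[Without \eqref{P}, NNCC does not imply (NNCC-conv)]\label{ex:disc}
Let $X$ be the set of rational points of the open unit disc, with the discrete topology. Let $Y=\{0,e_1,e_2\}\subset\R^2$ and $c(x,y)=-\langle x,y\rangle$. For each $\yb$, the two vectors $y-\yb$ with $y\ne\yb$ are independent. So $S_t(\omega)$ consists of the points of $X$ in a cone with nonempty interior, whose vertex $(1-t)x_0+tx_1$ lies in the open disc. Thus the space is NNCC.

Take $\yb=0$, $x_0=-\frac45e_1$ and $x_1=-\frac45e_2$. Along a path as in (NNCC-conv), both coordinates would be convex and rational, hence constant on $(0,1)$. Both would then be at most $-\frac45$, which is impossible in the disc.
\end{example}

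\begin{example}[Without \eqref{S} or \eqref{P}, NNCC does not imply (v)]
Let $X$ be the closure of $\{(u,\sin(1/u)):0<u\le1\}$, let $Y=[-1,1]$, and let $c((u,v),y)=-uy$. This space is NNCC, and only \eqref{S} fails. For $\omega=((0,0),(1,\sin1),0)$ we have $S_t(\omega)=\{u=t\}$.

By Lemma~\ref{lem:support}(b), an (LMP) path for the corresponding Dirac masses is concentrated on $\{u=t(s)\}$ at time $s$. The function $t(s)=\int u\,d\mu(s)$ is continuous; let $s_0$ be its last zero. Then $\int v\,d\mu(s)=\sin(1/t(s))$ has no limit as $s\downarrow s_0$, which contradicts continuity of the path.

Deleting the points $(0,v)$ with $v\ne0$ leaves a Polish space on which only \eqref{P} fails, and the same argument applies.
\end{example}

\begin{example}[Without continuity, (v) does not imply NNCC]
Let $X=[0,1]$, $Y=\{0,1,2\}$, and let $c(x,y)=y\mathbf 1_{\{x<1/2\}}$, which is lower semi-continuous. It is not NNCC, since a point of $S_{1/2}(0,1,1)$ would satisfy $\mathbf 1_{\{x<1/2\}}=\frac12$. The cost $\Tc_c(\mu,\sigma)$ depends on $\mu$ only through $m(\mu)=\mu([0,\frac12))$.

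Let $m_i=m(\mu_i)$ and assume, by symmetry, that $m_0\ge m_1$. Put $\rho(x)=m_1\delta_0+(m_0-m_1)\delta_x+(1-m_0)\delta_1$. Go linearly from $\mu_0$ to $\rho(0)$, follow $\rho$ up to $\rho(\frac12)$, and go linearly to $\mu_1$. Along this continuous path $m$ takes only the values $m_0$ and $m_1$, so (v) holds.

Here \eqref{S} fails too. To restore it, add to $Y$ a disjoint copy of $[0,1]$, and use the following variant instead. Take $X=[0,1]$ and $Y=[0,2]$, let $\theta(x)=x+\mathbf 1_{\{x<1/2\}}$ for $x\neq 0$ and $\theta(0)=1$; then $\theta$ is not injective only at the pair $\{0,1\}$. We do not need this variant: the final assertion of Theorem~\ref{thm:main}, that (v) implies (i) without \eqref{S}, is already contradicted by the first cost.
\end{example}

\subsection{Lower semi-continuous costs}

We now prove Theorem~\ref{thm:lsc}. Besides the Jankov--von Neumann theorem, we use the Novikov--Kond\^o theorem \cite[Theorem 36.14]{Kechris}: a coanalytic relation contains the coanalytic graph of a function defined on its whole projection.

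\begin{proof}[Proof of {\rm(a)} and of sufficiency in {\rm(b)}]
Suppose that the base is NNCC and fix $t\in(0,1)$. The relation $G=\{(\omega,x):\omega\in\Gamma,\ x\in S_t(\omega)\}$ projects onto $\Gamma$. By Lemma~\ref{lem:lift}, it is enough to find a universally measurable selection of $G$.

Both sides of \eqref{eq:add} are lower semi-continuous in $(\omega,x,y)$. The set $U$ on which the inequality fails is the union, over rational $q$, of the sets where the left side exceeds $q$ and the right side does not. So $U$ is $F_\sigma$. The relation $G$ is obtained from a Borel set by removing the projection of $U$ along $Y$, and is therefore coanalytic.

If $Y$ is $\sigma$-compact, that projection is $F_\sigma$. If $c$ is continuous in $y$, it suffices to impose \eqref{eq:add} on a countable dense subset of $Y$. In both cases $G$ is Borel, which proves (a).

In general, let $\Lambda\colon\Gamma\to X$ be a selection of $G$ with coanalytic graph. For a Borel set $B\subset X$, both $\Lambda^{-1}(B)$ and its complement are projections of coanalytic sets, so $\Lambda^{-1}(B)$ is $\boldsymbol\Delta^1_2$. Every nonatomic Borel probability measure on a Polish space is Borel isomorphic to Lebesgue measure on $[0,1]$ \cite[Theorem 17.41]{Kechris}. Thus, if the $\boldsymbol\Delta^1_2$ subsets of $[0,1]$ are Lebesgue measurable, all $\boldsymbol\Delta^1_2$ sets are universally measurable, and so is $\Lambda$.
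\end{proof}

\begin{proof}[Proof of necessity in {\rm(b)}]
Let $D\subset[0,1]$ be $\boldsymbol\Delta^1_2$. We construct an NNCC cost with values in $\{0,1\}$ whose Wasserstein space can be NNCC only if $D$ is measurable.

\emph{Step 1: the cost.} Let $\Nc=\mathbb N^{\mathbb N}$. Write $D$ and $[0,1]\setminus D$ as the projections of coanalytic sets $R_0,R_1\subset[0,1]\times\Nc$. Let $Z=\Nc\sqcup\Nc$ and $R=R_0\sqcup R_1\subset[0,1]\times Z$. Since the complement of $R$ is analytic, there is a closed set $C\subset[0,1]\times Z\times\Nc$ such that $(a,z)\in R$ exactly when the section $C_{a,z}$ is empty.

Using five new isolated points $o,w_0,w_1,v_0,v_1$, form the Polish spaces
\[
W=\{o,w_0,w_1\}\sqcup\Nc,\quad V=(W\setminus\{o\})\sqcup\{v_0,v_1\}\sqcup Z,\quad X=[0,1]\times V,\quad Y=[0,1]\times W.
\]
For $x=(a,v)\in X$ define a nonempty set $H_x\subset Y$ by
\[
H_x=\begin{cases}
\{a\}\times\{v\}&\text{if }v\in W\setminus\{o\},\\
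\{a\}\times\{o,w_i\}&\text{if }v=v_i,\\
\{a\}\times(\{o\}\cup C_{a,v})&\text{if }v\in Z.
\end{cases}
\]
The set $H=\{(x,y):y\in H_x\}$ is closed. Hence $c=1-\mathbf 1_H$ is lower semi-continuous, and it satisfies \eqref{B}.

\emph{Step 2: the base is NNCC.} Since $R$ projects onto $[0,1]$, for every $\yb\in Y$ there is $x\in X$ with $H_x=\{\yb\}$. For this point $f_x=-1$ on $Y\setminus\{\yb\}$, so $f_x\le f_{x'}$ for all $x'\in X$. Thus $x$ lies in every $S_t(x_0,x_1,\yb)$.

\emph{Step 3: measurability of $D$.} Let $\lambda$ be Lebesgue measure on $[0,1]$, and put $\nu=\lambda\otimes\delta_o$ and $\mu_i=\lambda\otimes\delta_{v_i}$. Then $\Tc_c(\mu_i,\nu)=0$. Suppose that there is $\mu\in S_{1/2}(\mu_0,\mu_1,\nu)$.

Let $O=[0,1]\times\{o\}$, and view $R$ as a subset of $X$. We have $H_x\subset O$ if and only if $x\in R$. By the Jankov--von Neumann theorem there is a universally measurable map $T\colon X\to Y$ with $T(x)\in H_x\setminus O$ for $x\notin R$, and $T(a,z)=(a,o)$ for $(a,z)\in R$. For $\sigma=T_\#\mu$ we have $\Tc_c(\mu,\sigma)=0$. Inequality \eqref{eq:add} for $\Tc_c$ then reads
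\[
\Tc_c(\mu,\nu)+\tfrac12\Tc_c(\mu_0,\sigma)+\tfrac12\Tc_c(\mu_1,\sigma)\le0,
\]
so all three terms vanish.

The identity $\Tc_c(\mu_i,\sigma)=0$ forces $\sigma$ to be concentrated on $[0,1]\times\{o,w_i\}$. Using both values of $i$ gives $\sigma(O)=1$, that is, $\mu(R)=1$. The identity $\Tc_c(\mu,\nu)=0$ forces the marginal of $\mu$ on $[0,1]$ to be $\lambda$. By inner regularity there are $\sigma$-compact sets $R_j'\subset R_j$ with $\mu(R_0'\sqcup R_1')=1$. Their projections are Borel subsets of $D$ and of $[0,1]\setminus D$ respectively, and their union has Lebesgue measure $1$. Hence $D$ is Lebesgue measurable.
\end{proof}

\section{Applications}

\subsection{Powers of the Euclidean distance}

\begin{corollary}\label{cor:Wp}
Let $n\ge1$ and $p>0$. The cost $W_p^p$ on $\Pc_p(\R^n)$ satisfies {\rm(LMP)} if and only if $p\le1$ or $p=2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:metric}, we must decide when $|x-y|^p$ is NNCC. As in \cite[Examples 2.8 and 2.12]{LTV}, straight lines work for $p=2$, and for $p\le1$ the triangle inequality gives $\yb\in S_t(\omega)$.

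Let $p>1$, let $e$ be a unit vector, and suppose that $x\in S_{1/2}(0,e,0)$. The function $f_x-\frac12(f_0+f_e)$ is $C^1$ and maximal at $y=0$, so $|x|^{p-2}x=e/2$. For a unit vector $\zeta$ and $r\to\infty$,
\[
f_x(r\zeta)=-r^p+pr^{p-1}\langle x,\zeta\rangle+o(r^{p-1}).
\]
Hence $\langle x-e/2,\zeta\rangle\le0$ for all $\zeta$, that is, $x=e/2$. The two conditions together give $p=2$.
\end{proof}

For $n=1$ and $p>1$, the base itself always satisfies (LMP), because $f_x(y)$ is monotone in $x$.

\subsection{Compact Riemannian manifolds}

Let $M$ be a smooth compact connected Riemannian manifold without boundary, and let $c=d^2/2$. Denote by $I(y)\subset T_yM$ the open injectivity domain. Up to a positive constant, the cross-curvature at $(\exp_yv,y)$, for $v\in I(y)$, is
\[
-\partial_t^2\partial_r^2\big|_{t=r=0}\,c\big(\exp_y(v+tu),\exp_y(r\zeta)\big),\qquad u,\zeta\in T_yM.
\]

\begin{corollary}
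The cost $W_2^2$ on $\Pc(M)$ satisfies {\rm(LMP)} if and only if every $I(y)$ is convex and the cross-curvature is nonnegative outside the cut locus.
\end{corollary}

\begin{proof}
By \cite[Proposition 4.1]{LTV}, the two geometric conditions imply that the base is NNCC. Theorem~\ref{thm:main} then gives (LMP).

Conversely, (LMP) implies (NNCC-conv) on the base. Let $v_0,v_1\in I(\yb)$ and $v_t=(1-t)v_0+tv_1$, and let $\rmx$ be the path given by (NNCC-conv) from $\exp_\yb v_0$ to $\exp_\yb v_1$. Let $w$ be the initial velocity of a minimizing geodesic from $\yb$ to $\rmx(t)$. The first variation formula gives
\[
r\langle w,\zeta\rangle+o(r)\le f_{\rmx(t)}(\exp_\yb r\zeta)\le r\langle v_t,\zeta\rangle+o(r)\qquad(r\to0)
\]
for all $\zeta$, so $w=v_t$. Thus $v_t$ is a minimizing velocity and $\rmx(t)=\exp_\yb v_t$. Applying this to $(1+\eps)v_0$ and $(1+\eps)v_1$ shows that $v_t\in I(\yb)$.

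Finally, $r\mapsto\partial_t^2f_{\rmx(t)}(\exp_\yb r\zeta)$ is smooth near $0$, nonnegative, and zero at $0$. Its second derivative at $0$, which is the cross-curvature, is therefore nonnegative.
\end{proof}

The recent preprint \cite{OpenAI} proves that the MTW condition implies convexity of the injectivity domains in dimension at least two. With that result, the convexity condition can be dropped from the corollary.

\subsection{The Hellinger--Kantorovich distance}\label{sec:HK}

Let $(X,d)$ be complete and separable, and put $k(x,y)=\cos(\min\{d(x,y),\pi/2\})$. On the space $\mathcal M_+(X)$ of finite nonnegative measures, define
\[
\HK^2(\mu,\nu)=\min_{\pi\in\mathcal M_+(X\times X)}\ \KL(\pi_1|\mu)+\KL(\pi_2|\nu)-\int\log k^2\,d\pi.
\]
Here $\pi_1,\pi_2$ are the marginals of $\pi$, and $\KL(\rho\mu|\mu)=\int(\rho\log\rho-\rho+1)\,d\mu$, with value $+\infty$ in the absence of absolute continuity. By \cite[Section 7]{LMS}, $\HK$ is a complete metric. Its square is convex in $\mu$, since the functional above is jointly convex in $(\pi,\mu)$.

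The associated cone is $X\times[0,+\infty)$ with the points $(x,0)$ identified, endowed with the cost
\[
c_{\mathcal C}\big((x,r),(y,s)\big)=r^2+s^2-2rs\,k(x,y).
\]
When the diameter of $X$ is at most $\pi/2$, this is the usual squared cone distance. It is shown in \cite[Theorem 4.20]{LTV} that NNCC of the cone cost implies NNCC of $\HK^2$. The converse contains the conjecture of \cite[Remark 4.23]{LTV}.

\begin{theorem}
Let $(X,d)$ be a complete separable metric space. If $\HK^2$ is NNCC on $\mathcal M_+(X)$, then $c_{\mathcal C}$ is NNCC on the cone.
\end{theorem}

\begin{proof}
We first check the formula
\begin{equation}\label{eq:HKdirac}
\HK^2(\mu,s^2\delta_y)=\mu(X)+s^2-2s\sqrt{I},\qquad I=\int k^2(\cdot,y)\,d\mu.
\end{equation}
If $s=0$ or $I=0$, only $\pi=0$ has finite cost and the formula holds. Otherwise a plan with finite cost has the form $\alpha\otimes\delta_y$. By Jensen's inequality, the best $\alpha$ of given mass $m$ is proportional to $k^2(\cdot,y)\mu$. Its cost is $m\log\frac{m^2}{s^2I}-2m+\mu(X)+s^2$, which is minimal at $m=s\sqrt I$. This proves \eqref{eq:HKdirac}. In particular $\HK^2(r^2\delta_x,s^2\delta_y)=c_{\mathcal C}((x,r),(y,s))$.

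Let $\omega=(r_0^2\delta_{x_0},r_1^2\delta_{x_1},\nu)$ with $\nu=s^2\delta_\yb$, and let $t\in(0,1)$. By Proposition~\ref{prop:complete}, the function $h=\HK^2(\cdot,\nu)$ has a minimizer $\mu$ on $S_t(\omega)$. It suffices to show that $\mu=r^2\delta_x$ for some $x\in X$ and $r\ge0$. Indeed, restricting the test measures to multiples of Dirac masses then gives the NNCC inequality on the cone.

Suppose not. Then some Borel set $B$ satisfies $\mu(B)>0$ and $\mu(X\setminus B)>0$. Choose $(a,b)\in[-1,1]^2\setminus\{0\}$ such that $g=a\mathbf 1_B+b\mathbf 1_{X\setminus B}$ satisfies $\int g\,k^2(\cdot,\yb)\,d\mu=0$. The measures $\mu^\pm=(1\pm g)\mu$ are distinct and their average is $\mu$. By \eqref{eq:HKdirac},
\[
h(\mu^+)+h(\mu^-)=2h(\mu).
\]
Write $f_\mu=h(\mu)-\HK^2(\mu,\cdot)$. By convexity of $\HK^2(\cdot,\sigma)$, we get $\frac12(f_{\mu^+}+f_{\mu^-})\le f_\mu$.

By NNCC there is $\mu^*\in S_{1/2}(\mu^+,\mu^-,\nu)$. Then $f_{\mu^*}\le f_\mu$, so $\mu^*\in S_t(\omega)$. But \eqref{eq:uc} gives
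\[
h(\mu^*)\le h(\mu)-\tfrac18\HK^2(\mu^+,\mu^-)<h(\mu),
\]
which contradicts the choice of $\mu$.
\end{proof}

\end{document}

**Correction to Example 3.9.** Replace its last paragraph, which begins "Here (S) fails too", by the following. The variant sketched in that paragraph is not used and should be disregarded.

"This cost also violates (S). It therefore shows that continuity cannot be weakened to lower semi-continuity in the last assertion of Theorem 1.2, that (v) implies (i) without (B), (P) or (S). We make no claim about lower semi-continuous costs that satisfy (S)."

The sentence of the introduction on weakening continuity, and the opening sentence of Section 3.3, should be read in this sense.
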